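\documentclass[12pt]{amsart}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\ext}{{\rm Ext}}
\newcommand{\expo}{{\rm Exp}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}

\title[Extreme points and total positivity]{Extreme and exposed points of quasi shift-invariant spaces with strictly totally positive generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

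\begin{document}

\begin{abstract}
For every integrable strictly totally positive generator and every separated, relatively dense set of shifts, we determine the real extreme and exposed points of the unit ball of the corresponding subspace of $L^1(\R)$. The extreme points are the canonical products of their real zeros, defined by determinants. For all generators of Gaussian type other than the Gaussian itself, we settle the complex case as well.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Extreme and exposed points}

A unit vector of a Banach space $X$ is \emph{extreme} if it is not the midpoint of two different vectors of the unit ball. It is \emph{exposed} if it is the only point of the ball at which some functional of norm one equals $1$. We write $\ext(X)$ and $\expo(X)$ for these two sets.

In subspaces of $L^1$, their known descriptions usually come from factorization. This is so for the Hardy space \cite{dLR}, and for polynomials and Paley--Wiener spaces \cite{D00,D21,UZ}; see also the survey \cite{D22}. Hagen, Ulanovskii, Zelent and Zlotnikov \cite{HUZZ} began the study of spaces spanned by translates. They treated integer translates of the Gaussian $e^{-ax^2}$ and separated translates of the hyperbolic secant $1/\cosh ax$. In both spaces a unit vector $f$ is extreme when it has no conjugate zeros $\lambda,\bar\lambda$ with $0<\im\lambda<\pi/a$, provided that, for the secant, none of its coefficients vanishes. It is exposed when, in addition, its real zeros are simple and neither of $e^{\pm2ax}f$ is integrable. These conditions are also necessary.

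The proofs in \cite{HUZZ} use analytic continuation and an imaginary period. The period is lost already for the Gaussian with irregular shifts. The two generators belong to the class of totally positive functions, which is central to sampling theory and Gabor analysis \cite{GS,GRS,DGLST}, and a general member of this class need not even be analytic. We show that total positivity alone determines the geometry of the real unit ball.

\subsection{Totally positive generators and quasi shift-invariant spaces}

Throughout, $g$ is continuous and \emph{strictly totally positive}: $\det[g(x_i-y_j)]>0$ whenever $x_1<\dots<x_n$ and $y_1<\dots<y_n$. We assume that $\int g=1$. By Schoenberg's theorem \cite{S}, near the imaginary axis
\begin{equation}\label{E}
\int_\R g(x)e^{sx}\,dx=\frac1{E(s)},\qquad E(s)=e^{-\alpha s^2+\beta s}\prod_\nu\Big(1-\frac s{a_\nu}\Big)e^{s/a_\nu},
\end{equation}
where $\alpha\ge0$, $\beta\in\R$, $a_\nu\in\R\setminus\{0\}$ and $\sum a_\nu^{-2}<\infty$. By Schoenberg and Whitney \cite{SW}, such an $E$ corresponds to a strictly totally positive density if and only if
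\begin{equation}\label{SW}
\alpha>0,\quad\text{or}\quad\sum|a_\nu|^{-1}=\infty,\quad\text{or}\quad\text{infinitely many $a_\nu$ have each sign.}
\end{equation}
The Gaussian corresponds to an $E$ without zeros, and the secant to a cosine. If $E$ has finitely many zeros, $g$ is said to be of \emph{Gaussian type}.

Let $\Gamma=\{\gamma_j\}_{j\in\Z}$ satisfy $0<h\le\gamma_{j+1}-\gamma_j\le h'<\infty$. We study the space
$$
V=V^1_\Gamma(g)=\Big\{f=\sum_{j\in\Z}c_j(f)\,g(\cdot-\gamma_j):\ \{c_j(f)\}\in l^1(\Z)\Big\}
$$
with the $L^1$-norm. This norm is equivalent to $\sum|c_j(f)|$, see Lemma~\ref{coef}.

\subsection{Canonical products}\label{can}

A \emph{sum with nodes} $Y$ is a real linear combination $\sum_{y\in Y}c_y\,g(\cdot-y)$, where $Y\subset\R$ is finite. Its real zeros are counted with multiplicity. We also need zeros at infinity. Call $b\in\R$ \emph{regular} if $E(b)\ne0$. For such $b$, let $\E_b$ be the span of the functions $y^le^{ay}$, where $a$ is a zero of $E$ between $0$ and $b$, and $l$ is less than its multiplicity. Put $r(b)=\dim\E_b$. For $b\ge0$, a sum (or a series) \emph{has $r(b)$ zeros at} $+\infty$ if
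$$
\sum_y c_y\,e(y)=0\quad\text{for all }e\in\E_b.
$$
For $b\le0$ the same condition defines zeros at $-\infty$. A sum with $n$ nodes is determined, up to a factor, by $n-1$ prescribed zeros (Lemma~\ref{tight}).

A \emph{zero sequence} is a non-decreasing sequence $\Lambda=(\lambda_j)_{j\in\Z}$ in $[-\infty,\infty]$ with $\lambda_j\to\pm\infty$ as $j\to\pm\infty$. The numbering is part of the data: the interval $I_j=(\lambda_{j-1},\lambda_j)$ is paired with the node $\gamma_j$.

Fix a real $x_0\notin\Lambda$, and let $N$ be large with $\pm N$ regular. Let $\lambda_m,\dots,\lambda_{k-1}$ be the terms of $\Lambda$ in $[-N,N]$. (If there are no finite terms, then $m=k$ and $I_k=\R$.) Put $r=r(N)$ if $+\infty\in\Lambda$, and $r=0$ otherwise. Put $r'=r(-N)$ if $-\infty\in\Lambda$, and $r'=0$ otherwise. The \emph{section} $\Pi_N$ is the sum with nodes $\gamma_{m-r'},\dots,\gamma_{k+r}$ which vanishes at $\lambda_m,\dots,\lambda_{k-1}$, has $r$ zeros at $+\infty$ and $r'$ zeros at $-\infty$, and equals $1$ at $x_0$. For instance, if all $\lambda_j$ are finite and distinct, then
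$$
\Pi_N(x)=\frac{D_N(x)}{D_N(x_0)},\qquad
D_N(x)=\det\big[g(t-\gamma_j)\big]_{t=x,\lambda_m,\dots,\lambda_{k-1};\ j=m,\dots,k}.
$$
We call $\Lambda$ \emph{admissible} if $\sup_N\|\Pi_N\|_1<\infty$. By Lemma~\ref{prod}, this does not depend on $x_0$, and then the sections converge in $V$. Their limit $\Pi_\Lambda$ is the \emph{canonical product} of $\Lambda$.

\subsection{Main results}

\begin{theorem}\label{th:ext}{\rm (Extreme points)}
For a real $f\in V$ with $\|f\|_1=1$, the following are equivalent.

{\rm (i)} $f\in\ext(V)$.

{\rm (ii)} Along some sequence $n\to\infty$, $f$ is the $L^1$-limit of sums with nodes $\gamma_{-n},\dots,\gamma_n$ which have $2n$ real zeros.

{\rm (iii)} $f=\pm\Pi_\Lambda/\|\Pi_\Lambda\|_1$ for an admissible $\Lambda$.

The sequence $\Lambda$ is unique, and its finite terms are exactly the real zeros of $f$, with multiplicities.
\end{theorem}

\begin{theorem}\label{th:exp}{\rm (Exposed points)}
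Let $\Lambda$ be admissible. Then $\Pi_\Lambda/\|\Pi_\Lambda\|_1\in\expo(V)$ if and only if the finite terms of $\Lambda$ are distinct and neither $(\lambda_{j-1})_{j\in\Z}$ nor $(\lambda_{j+1})_{j\in\Z}$ is admissible.
\end{theorem}

Both theorems hold over either field of scalars. In particular, they describe all extreme and exposed points of the real Banach space $V$. By (ii), the real extreme points play the role of the Laguerre--P\'olya class of $V$. They form a closed set, unlike those of a Paley--Wiener space.

\begin{remark}\label{rem:coef}{\rm (See Lemma~\ref{prod})}
The non-zero coefficients of $\Pi_\Lambda$ alternate in sign and fill an interval of $\Z$. This interval is bounded above exactly when $+\infty\in\Lambda$ and $E$ has finitely many positive zeros, and symmetrically on the left. Thus it is the zeros of $E$ that account for the difference between the Gaussian and the secant found in \cite{HUZZ}.
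\end{remark}

We also obtain a description of zero sets and an explicit supply of extreme points.

\begin{corollary}\label{cor:zero}
{\rm (i)} Let $X\subset\R$ be a locally finite multiset. Some non-zero $f\in V$ vanishes on $X$ if and only if $X$ consists of the finite terms of an admissible sequence. In that case $X$ is the exact zero set of an extreme point.

{\rm (ii)} There is $L=L(g,\Gamma)$ such that $\Lambda$ is admissible whenever $\lambda_j\ge\gamma_j+L$ for all large $j$ and $\lambda_j\le\gamma_j-L$ for all large $-j$. If $\lambda_j-\gamma_j\to\pm\infty$ as $j\to\pm\infty$, then the normalized $\Pi_\Lambda$ is extreme but not exposed.
\end{corollary}

The next result completes the picture over the complex field for the generators studied in \cite{GRS}. It shows that the non-real non-extreme points in \cite{HUZZ} are an exceptional feature of the Gaussian within this class.

\begin{theorem}\label{th:complex}{\rm (Non-real functions)}
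Let $g$ be of Gaussian type. Assume that $E$ has at least one zero, or that the sums $\gamma_j+\gamma_k$, $j\le k$, are all distinct. Then every unit vector of $V$ which is not a constant multiple of a real function is exposed.
\end{theorem}

We do not treat non-real functions for other generators, nor totally positive generators for which \eqref{SW} fails.

\begin{example}
Put $w=e^{2ax}$. For the Gaussian with $\Gamma=\Z$, and for the secant, the sections are constant multiples of
$$
e^{-ax^2}w^m\prod_{j=m}^{k-1}(w-e^{2a\lambda_j})\quad\text{and}\quad
w^{r'+1/2}\,\frac{\prod_{j=m}^{k-1}(w-e^{2a\lambda_j})}{\prod_{j=m-r'}^{k+r}(w+e^{2a\gamma_j})},
$$
respectively. All their zeros in $w$ are positive. In the limit, a shift of the numbering by one multiplies the product by a constant times $w^{\pm1}$. This is the origin of the functions $e^{\pm2ax}f$ in \cite{HUZZ}.
\end{example}

The main point of the proof is that a canonical product dominates no function of $V$ except its own multiples (Proposition~\ref{main}). In place of the theory of entire functions we use a monotonicity principle for determinants and a coefficient estimate with exponential weights. Several ingredients are classical. Lemma~\ref{snake} is a limiting form of the equioscillating functions of Chebyshev and Karlin \cite{KS}; alternation was recently combined with a coefficient estimate in \cite{KW}, for another purpose. Lemma~\ref{two} rests on the Pl\"ucker relations of the positive Grassmannian \cite{P}. Finite sections of bi-infinite totally positive matrices were studied in \cite{BFP,BJP}. The points $B$ in Proposition~\ref{main} are chosen in the manner of Wiman--Valiron theory and P\'olya peaks.

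Sec.~2 contains the estimates for coefficients and for finite sums. Theorem~\ref{th:ext} is proved in Sec.~3, Theorem~\ref{th:exp} and Corollary~\ref{cor:zero} in Sec.~4, and Theorem~\ref{th:complex} in Sec.~5.

\section{Preliminaries}

\subsection{Extreme and exposed points criteria}

The following is the standard consequence of the equality case in the triangle inequality; cf.\ \cite[Lemma~4.1]{D21} and \cite[Sec.~2]{HUZZ}.

\begin{lemma}\label{crit}
Let $f\in V$ and $\|f\|_1=1$.

{\rm (i)} A real $f$ is extreme if and only if every real $q\in V$ with $|q|\le|f|$ is a multiple of $f$.

{\rm (ii)} If $f\ne0$ a.e., then $f$ is exposed if and only if every $\tau\ge0$ with $\tau f\in V$ is constant.
\end{lemma}

\subsection{Estimates for the coefficients}

By \eqref{SW}, $1/E$ decays faster than any power in every vertical strip. Hence $g$ is smooth and all its derivatives decay exponentially. For regular $b$, set
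$$
g_b(x)=\frac1{2\pi i}\int_{\re s=b}\frac{e^{-sx}}{E(s)}\,ds,\qquad \tilde g_b(x)=E(b)e^{bx}g_b(x).
$$
The function $\tilde g_b$ corresponds in \eqref{E} to $E(b+s)/E(b)$, so it is a strictly totally positive density. In particular, it is unimodal. It is either a fixed Gaussian up to translation, or the convolution of a probability measure with an exponential density of rate $|a_1-b|$. Therefore $\tilde g_b\le C(1+|b|)$, and
\begin{equation}\label{gsum}
\sum_j\tilde g_b(x-\gamma_j)\le C(1+|b|),\qquad x\in\R .
\end{equation}
By the residue theorem, $g=g_b+p_b$, where the functions $y\mapsto p_b(x-y)$, $x\in\R$, span $\E_b$.

Put $U(b)=\sum_\nu\log\big(1+(a_\nu-b)^{-2}\big)$. We have
$$
\int_T^{2T}U(b)\,db\le2\pi\,\#\{\nu:|a_\nu|\le4T\}+4T\sum_{|a_\nu|>4T}a_\nu^{-2}=o(T^2),
$$
and so
\begin{equation}\label{U}
U(b)=o(b)\quad\text{along some sequence of regular } b\to+\infty.
\end{equation}

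\begin{lemma}\label{coef}
For every regular $b$ there is $t_b\in\R$ such that, for all $\eta>0$, $f\in V$ and $j\in\Z$,
$$
|c_j(f)|\,e^{b\gamma_j}\le e^{C_\eta(1+U(b))}|E(b)|\int_\R|f(x)|e^{bx}e^{-\eta|x-\gamma_j-t_b|}\,dx .
$$
The constant $C_\eta$ does not depend on $b$. In particular (take $b=0$), $\|f\|_1\asymp\sum|c_j(f)|$.
\end{lemma}

\begin{proof}
Write $U=U(b)$ and $\delta_\nu=(a_\nu-b)^{-1}$. For a suitable $t_b$ we have $E(b+\zeta)=E(b)e^{-t_b\zeta}K(\zeta)$, where
$$
K(\zeta)=e^{-\alpha\zeta^2}\prod_{|\delta_\nu|>1}(1-\delta_\nu\zeta)\prod_{|\delta_\nu|\le1}(1-\delta_\nu\zeta)e^{\delta_\nu\zeta}.
$$
Since $|(1-z)e^z|\le e^{|z|^2/2}$, we get $\log|K(\zeta)|\le C_0(1+U)(1+|\zeta|^2)$.

Fix $\sigma>\pi/h$. By Ingham's inequality \cite{I}, the exponentials with frequencies in $\Gamma$ form a Riesz sequence in $L^2(-\sigma,\sigma)$. Hence there are $\chi_j(x)=\int_{-\sigma}^\sigma\phi_j(\xi)e^{ix\xi}d\xi$ with $\|\phi_j\|_2\le C$ and $\chi_j(\gamma_i-\gamma_j)=\delta_{ij}$. Define $\kappa$ by $1/(4\kappa)=2C_0(1+U)+1$, and let $\Phi_j(\zeta)=\int\chi_j(x)e^{-\kappa x^2-\zeta x}dx$. Then
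$$
|\Phi_j(u+it)|\le C\kappa^{-1/2}\exp\frac{u^2-(|t|-\sigma)_+^2}{4\kappa},
$$
so that $|K\Phi_j|(u+it)\le e^{C_\eta(1+U)}e^{-(|t|-\sigma)_+^2}$ for $|u|\le\eta$. Thus
$$
\psi_j(x)=\frac1{2\pi i}\int_{\re s=u}E(s)\Phi_j(s-b)e^{sx}\,ds
$$
does not depend on $u$. The choices $u=b\pm\eta$ give
$$
|\psi_j(x)|\le e^{C_\eta(1+U)}|E(b)|\,e^{bx-\eta|x-t_b|}.
$$
The choice $u=0$ and \eqref{E} give $\int\psi_j(x)g(x-y)\,dx=\chi_j(y)e^{by-\kappa y^2}$. Hence $c_j(f)=\int f(x)\psi_j(x-\gamma_j)\,dx$, and the lemma follows.
\end{proof}

\begin{lemma}\label{decay}
Let $f\in V$.

{\rm (i)} If $f(x)e^{bx}$ is bounded for every $b>0$, then $\sum|c_j(f)|e^{b\gamma_j}<\infty$ and $f$ has $r(b)$ zeros at $+\infty$, for every regular $b>0$.

{\rm (ii)} If $f$ vanishes on a half-line, then $f=0$.
\end{lemma}

\begin{proof}
(i) The convergence follows from Lemma~\ref{coef}. Hence the identity $\sum c_j(f)e^{s\gamma_j}=E(s)\int f(x)e^{sx}dx$ extends to $\re s>0$. Its right-hand side vanishes at the positive zeros of $E$, with multiplicities.

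(ii) If $\alpha>0$, then $f$ is entire. Suppose $\sum|a_\nu|^{-1}=\infty$, and order the $a_\nu$ by modulus. The derivative of an exponential density of rate $|a_\nu|$ is a measure of total variation $2|a_\nu|$. So $\|f^{(n-1)}\|_\infty\le\|f^{(n)}\|_1\le C2^n|a_1\cdots a_n|$, and the Denjoy--Carleman theorem applies.

In the remaining case of \eqref{SW} we have $|E(b)|\le e^{Cb}$ for $b\geq 1$. By symmetry, assume $f=0$ on a right half-line. Lemma~\ref{coef} and \eqref{U} give $|c_j(f)|\le e^{b(C-\gamma_j)}$ for arbitrarily large $b$, so $c_j(f)=0$ for large $j$. If $f\ne0$, the last non-zero term dominates $\sum c_j(f)e^{s\gamma_j}$ as $s\to+\infty$. But by (i) this series vanishes at the infinitely many positive zeros of $E$.
\end{proof}

\subsection{Sums with the maximal number of zeros}

The multiplicity of a zero at $\pm\infty$ is always taken to be one of the numbers $r(b)$. A non-trivial sum with $n$ nodes and $n-1$ zeros in $[-\infty,\infty]$ will be called \emph{tight}.

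\begin{lemma}\label{tight}
A non-trivial sum with $n$ nodes has at most $n-1$ zeros. Consequently, given $n$ nodes and $n-1$ zeros, there is a tight sum, unique up to a factor, and none of its coefficients vanishes. Suitably normalized, it depends continuously on the real zeros. If $r$ zeros at $\pm\infty$ are replaced by $t+1,\dots,t+r$, the resulting tight sums converge to it as $t\to\pm\infty$.
\end{lemma}

\begin{proof}
Let $D=d/dx$. If $E(a)=0$, then $(1+D/a)g$ corresponds to $E(s)/(1-s/a)$ and is again strictly totally positive.

Suppose a non-trivial sum $P$ has $n$ real zeros. The function $e^{ax}P(x)$ tends to zero at one end of $\R$. By Rolle's theorem, $(1+D/a)P$ has a new zero for each distinct zero of $P$, while the old multiplicities drop by one. After $n$ such steps we have $n$ distinct zeros, which contradicts strict total positivity. If the zeros of $E$ run out earlier, we arrive at the Gaussian, and the claim is the classical bound for exponential sums.

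Now suppose $P$ has $p$ real zeros $\lambda_i$, $r(b)$ zeros at $+\infty$ and $r(b')$ zeros at $-\infty$, where $p+r(b)+r(b')=n$. Transposing the singular matrix of these conditions, we find a function
$$
\sum\kappa_{il}\,g^{(l)}(\lambda_i-y)+e(y),\qquad e\in\E_b+\E_{b'},
$$
which vanishes at the $n$ nodes, the $p$ numbers $\kappa_{il}$ and $e$ not being all zero. Apply $\prod(1-a^{-1}d/dy)$, taken over the zeros of $E$ in $(b',b)$. This annihilates $e$, replaces $g$ by another strictly totally positive function, and leaves at least $p$ distinct zeros. By the previous paragraph, transposed, all $\kappa_{il}$ vanish. Then $e$ has at least $r(b)+r(b')$ zeros, so $e=0$, a contradiction.

Continuity in the real zeros follows by writing the conditions as divided differences. For the last claim, let $b>0$ and $r=r(b)$. Since $\E_b$ is a Chebyshev space spanned by the translates of $p_b(-\cdot)$, the functions $p_b(l-\cdot)$, $1\le l\le r$, form a basis of it. So every $e\in\E_b$ equals $\sum_l\kappa_l(t)p_b(t+l-\cdot)$, where $\kappa_l(t)$ are the coordinates of $e(\cdot+t)$. They are $o(e^{bt})$ as $t\to+\infty$ and $o(1)$ as $t\to-\infty$. As $|g_b(x)|\le C_be^{-bx}$, we obtain
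\begin{equation}\label{rows}
\begin{aligned}
\sum_l\kappa_l(t)\,g(t+l-y)&\to e(y),&& t\to+\infty,\\
\sum_l\kappa_l(t)\,g_b(t+l-y)&\to-e(y),&& t\to-\infty .
\end{aligned}
\end{equation}
The first relation shows that the linear conditions converge to a system of full rank, hence so do their solutions. The case of $-\infty$ is symmetric.
\end{proof}

It is convenient to regard a missing node as one more zero. Given a finite $Y\subset\R$, form a circle $\T_Y$ as follows. Run through $[-\infty,\infty]$ in increasing order, then through symbols $\hat y$, $y\in Y$, in \emph{decreasing} order of $y$, and return to $-\infty$. For a sum $P$ with nodes in $Y$, put $P[x]=|P(x)|$ and $P[\hat y]=|c_y(P)|$. If $P$ is tight with nodes $Y'\subset Y$, its \emph{divisor} consists of its zeros and of the points $\hat y$, $y\in Y\setminus Y'$. The divisor has $\#Y-1$ points.

\begin{lemma}\label{two}
{\rm (i)} The coefficients of a tight sum $P$ alternate in sign. If $P(x)\ne0$ and exactly $i-1$ zeros lie to the left of $x$, then $P(x)$ has the sign of the $i$-th coefficient.

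{\rm (ii)} Let $P,\tilde P$ be tight sums with nodes in $Y$. Let $u,v\in\T_Y\setminus\{\pm\infty\}$ be distinct points outside both divisors. Suppose the divisor of $\tilde P$ arises from that of $P$ by moving points towards $v$ along the two arcs from $u$ to $v$. Then
$$
\tilde P[u]/\tilde P[v]\ge P[u]/P[v].
$$
\end{lemma}

\begin{proof}
First let all zeros be real and simple. Write $Y=\{y_1<\dots<y_n\}$. Attach to $x\in\R$ the functional $c\mapsto\sum c_ig(x-y_i)$, and to $\hat y_i$ the functional $c\mapsto(-1)^{n-i}c_i$. For a set $S$ of $n$ points, let $\Delta(S)$ be the determinant of their functionals, listed in the order of the circle starting from $-\infty$. Expansion along the rows $\hat y_i$ gives
$$
\Delta(S)=\det[g(x-y)]_{x\in S\cap\R,\ \hat y\notin S}>0 .
$$
By Cramer's rule, on the tight sum with divisor $S$ the functional at $u$ takes the value $(-1)^{\#\{s\in S:\,s>u\}}\Delta(S\cup\{u\})$, up to a common factor. This proves (i).

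If $u,s,s',v$ are in cyclic order and $S$ is a set of $n-2$ other points, the three-term Pl\"ucker identity reads
$$
\Delta(Sus')\Delta(Ssv)=\Delta(Sus)\Delta(Ss'v)+\Delta(Suv)\Delta(Sss').
$$
Dropping the last term gives (ii) when a single point moves from $s$ to $s'$. In general, number the points of both divisors on each arc from $u$ to $v$. The $i$-th point for $\tilde P$ is at least as close to $v$ as the $i$-th point for $P$. Move the points one at a time, starting with the one closest to $v$; then no collisions occur.

The remaining cases follow from Lemma~\ref{tight} by a limit. On each arc, displace the $i$-th point of both divisors by $i\varepsilon$ towards $v$ if it is real. If it is infinite, replace it by $t\pm i$, with $t$ near that infinity and the sign given by the direction of the arc. This preserves the hypothesis.
\end{proof}

If a tight sum has nodes $\gamma_m,\dots,\gamma_k$, we number its zeros $\mu_m\le\dots\le\mu_{k-1}$, and set $\mu_j=-\infty$ for $j<m$ and $\mu_j=+\infty$ for $j\ge k$. This is its zero sequence. A zero sequence $(\mu_j)$ is \emph{wider} than $\Lambda$ at a point $x\in I_l$ if $\mu_j\ge\lambda_j$ for $j\ge l$, and $\mu_j\le\lambda_j$ for $j<l$.

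\begin{corollary}\label{ineq}
Let $P,\tilde P$ be tight sums.

{\rm (a)} If they have the same zeros, and the $i$-th node of $\tilde P$ is at least the $i$-th node of $P$ for all $i$, then $|\tilde P/P|$ is non-decreasing on $\R$.

{\rm (b)} Suppose both have consecutive points of $\Gamma$ as nodes, every node of $\tilde P$ is a node of $P$, and the zero sequence of $\tilde P$ is wider than that of $P$ at $x$. Then $|P(x)\,c_j(\tilde P)|\le|\tilde P(x)\,c_j(P)|$ for all $j$.

{\rm (c)} If exactly $i-1$ zeros of $P$ lie to the left of $x$ and $y$ is its $i$-th node, then $|P(x)|\le|c_y|\,g(x-y)$.

{\rm (d)} If $P$ has $r(b)$ zeros at $+\infty$, all its other zeros are real and less than $x$, and $y$ is its last node, then $|P(x)|\le|c_y\,g_b(x-y)|$.
\end{corollary}

\begin{proof}
For (a), take real $u>v$ in Lemma~\ref{two}(ii): the missing nodes move to the left, that is, towards $v$. For (b), take $u=x$ and $v=\hat\gamma_j$, where $\gamma_j$ is a node of $\tilde P$; for other $j$ the left-hand side is zero. For (c), take $u=x$, $v=\hat y$ and $\tilde P=g(\cdot-y)$.

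In (d), the zeros at $+\infty$ allow us to replace $g$ by $g_b$ in the expansion of $P$. By the second relation in \eqref{rows}, $P$ is then the limit of combinations of translates of $g_b$ which vanish at the real zeros of $P$ and at $t+1,\dots,t+r(b)$, as $t\to-\infty$. All these zeros are less than $x$. Multiply by $e^{bx}$ and apply (c) to the generator $\tilde g_b$.
\end{proof}

Two conventions are used below. Every statement about $+\infty$ has a mirror image under $x\mapsto-x$, which we use without comment. Convergence in $V$ is the same as $l^1$-convergence of the coefficients, and so implies uniform convergence of all derivatives.

\section{Extreme points: Proof of Theorem~\ref{th:ext}}

\subsection{Auxiliary lemmas}

Let $P$ be a tight sum on consecutive points of $\Gamma$ whose zero sequence is wider than $\Lambda$ at $x$. For large $N$, the pair $\Pi_N,P$ satisfies the hypothesis of Corollary~\ref{ineq}(b). Indeed, if $+\infty\notin\Lambda$, then $\Pi_N$ has arbitrarily many zeros $\lambda_j>x$. Otherwise $P$ has no more real zeros to the right of $x$ than $\Pi_N$, and at most $r(N)$ zeros at $+\infty$. Hence
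\begin{equation}\label{wide}
|\Pi_N(x)\,c_j(P)|\le|P(x)\,c_j(\Pi_N)|,\qquad j\in\Z .
\end{equation}
For $P=\Pi_{N_0}$ and $|x|<N_0$, this holds for all $N\ge N_0$.

\begin{lemma}\label{prod}
Let $\Lambda$ be a zero sequence and $x_0\in I_l$.

{\rm (i)} The numbers $(-1)^{j-l}c_j(\Pi_N)$ are non-negative and increase with $N$. If $\Lambda$ is admissible, then $\Pi_N$ converges in $V$.

{\rm (ii)} If multiples of $\Pi_N$ converge in $V$ along a subsequence to $f\ne0$, then the real zeros of $f$ are exactly the finite terms of $\Lambda$, and $\Lambda$ is admissible. In particular, admissibility does not depend on $x_0$.

{\rm (iii)} A zero sequence which is wider at some point than an admissible one is admissible.
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{two}(i), \eqref{wide} at $x=x_0$, and monotone convergence. For (iii), normalize at the point in question and apply \eqref{wide} with $P$ a section of the wider sequence.

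(ii) Clearly, $f$ vanishes at the finite terms of $\Lambda$. By Lemma~\ref{decay}(ii) there are $A<x_0<B$, as far out as we like, with $f(A)f(B)\ne0$. Fix a large $N_0>|A|+|B|$. By \eqref{wide}, $c_l(f)\ne0$. For $N>N_0$, let $Q$ be the tight sum which has the nodes and zeros of $\Pi_{N_0}$ on the left and those of $\Pi_N$ on the right. Rescale the three sums so that $c_l=1$, and put $\rho_1=|Q/\Pi_{N_0}|$, $\rho_2=|\Pi_N/Q|$ and $\rho=\rho_1\rho_2$.

On $[A,B]$ we have $\rho_1,\rho_2\le1$ by Corollary~\ref{ineq}(b). By Lemma~\ref{two}(ii) with real $u,v$, the function $\rho_1$ decreases and $\rho_2$ increases there. Hence
$$
1\ge\rho(x)\ge\rho_1(B)\rho_2(A)\ge\rho(A)\rho(B),\qquad A\le x\le B .
$$
In the limit, $|f/\Pi_{N_0}|$ is bounded above and away from zero on $[A,B]$. This identifies the zeros of $f$. In particular, $f(x_0)\ne0$. So the norms $\|\Pi_N\|_1$ are bounded along the subsequence, and by (i) they are bounded.
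\end{proof}

Remark~\ref{rem:coef} follows from (i), because all coefficients of a section are non-zero. Letting $N\to\infty$ in \eqref{wide}, we obtain for $f=\Pi_\Lambda$ and the same $P$ and $x$,
\begin{equation}\label{wide2}
|f(x)\,c_j(P)|\le|P(x)\,c_j(f)|,\qquad j\in\Z .
\end{equation}
Let $b\ge0$ be regular and $r=r(b)$. Take for $P$ the tight sum with nodes $\gamma_l,\dots,\gamma_{l+r}$ and all zeros at $+\infty$. Then Corollary~\ref{ineq}(d) gives
\begin{equation}\label{peak}
|f(x)|\le|c_{l+r}(f)\,g_b(x-\gamma_{l+r})|\le C_b|c_{l+r}(f)|e^{-b(x-\gamma_{l+r})},\qquad x\in I_l .
\end{equation}

Denote by $\mathcal L$ the set of non-zero real $f\in V$ with property (ii) of Theorem~\ref{th:ext}.

\begin{lemma}\label{snake}
For every non-zero real $f\in V$ there is $S\in\mathcal L$ with $|S|\le|f|$.
\end{lemma}

\begin{proof}
We may assume $c_i(f)>0$ for some $i$. Choose a positive $\{\omega_j\}\in l^1$ with $c_j(f)=o(\omega_j)$, and put
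$$
w(x)=\sum_j\omega_jg(x-\gamma_j)+(1+x^2)^{-1}.
$$
The partial sums $f_n=\sum_{|j|\le n}c_j(f)g(\cdot-\gamma_j)$ satisfy $|f_n|\le W_n:=|f|+\varepsilon_nw$ for some positive $\varepsilon_n\to0$.

Among the sums with nodes $\gamma_{-n},\dots,\gamma_n$ and modulus at most $W_n$, let $S_n$ maximize $c_i$. Then $c_i(S_n)\ge c_i(f)$. Up to a factor, $S_n/W_n$ is the error of best uniform approximation of $g(\cdot-\gamma_i)/W_n$ by the other $2n$ functions $g(\cdot-\gamma_j)/W_n$. These form a Chebyshev system, and all the functions involved vanish at infinity. By Chebyshev's alternation theorem, $S_n$ has $2n$ sign changes.

By Lemma~\ref{coef}, $|c_j(S_n)|\le C\int(|f|+w)e^{-|x-\gamma_j|}dx$, which is summable in $j$. So a subsequence of $S_n$ converges in $V$. Its limit $S$ satisfies $|S|\le|f|$ and $c_i(S)>0$.
\end{proof}

\subsection{A canonical product dominates only its multiples}

\begin{proposition}\label{main}
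Let $f=\Pi_\Lambda$. If $q\in V$ is real and $|q|\le C|f|$, then $q$ is a multiple of $f$.
\end{proposition}

\begin{proof}
Write $c_j=c_j(f)$ and $d_j=c_j(q)$. By Lemma~\ref{prod}(ii), the zeros of $f$ are isolated and of finite multiplicity. The function $q$ vanishes there to at least the same order, so $q/f$ is continuous on $\R$. It therefore suffices to show that $q/f$ is constant on each non-empty $I_l$.

Renumbering $\Gamma$ and $\Lambda$ together, we may take $l=0$. By \eqref{peak} with $b=0$ we have $c_0\ne0$. Subtracting a multiple of $f$, we may assume $d_0=0$. Fix any $x_0\in I_0$. We shall prove that $q(x_0)=0$.

\medskip
{\bf Step 1: separation of the two ends.}
Let $m\le0\le k$ be such that $\lambda_m,\dots,\lambda_{k-1}$ are finite. Let $b'\le0\le b$ be regular and such that $q$ has $r=r(b)$ zeros at $+\infty$ and $r'=r(b')$ zeros at $-\infty$, the defining series being absolutely convergent. (The values $b=0$ and $b'=0$ are always allowed.) Put $J=\{m-r',\dots,k+r\}$. We have listed $\#J-1$ zeros of $q$.

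For $j\notin J$, let $R_j$ be the tight sum with these zeros and with nodes $\gamma_i$, $i\in(J\setminus\{0\})\cup\{j\}$, normalized by $c_j(R_j)=1$. The function $q-\sum_{j\notin J}d_jR_j$ is a sum with $\#J-1$ nodes and as many zeros. Hence it vanishes, and
$$
q(x_0)=\sum_{j\notin J}d_jR_j(x_0).
$$

For $j>k+r$, let $Q_j$ be the tight sum with nodes $\gamma_1,\dots,\gamma_{k+r},\gamma_j$, with the zeros $\lambda_0,\dots,\lambda_{k-1}$ and $r$ zeros at $+\infty$, and with $c_j(Q_j)=1$. Its divisor arises from that of $R_j$ by moving the $|m|+r'$ zeros to the left of $x_0$, through $-\infty$, to the points $\hat\gamma_i$, $m-r'\le i<0$. Lemma~\ref{two}(ii) with $u=x_0$ and $v=\hat\gamma_j$ gives $|R_j(x_0)|\le|Q_j(x_0)|$. Therefore
$$
|q(x_0)|\le\Sigma(k,b)+\Sigma'(m,b'),\qquad \Sigma(k,b):=\sum_{j>k+r}|d_j\,Q_j(x_0)|,
$$
where $\Sigma'$ is the mirror image of $\Sigma$. The two terms depend on separate parameters. So it remains to show that $\Sigma(k,b)$ can be made arbitrarily small. There are two cases.

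\medskip
{\bf Step 2: $f(x)e^{bx}$ is bounded for every $b>0$.}
By Lemma~\ref{decay}(i), every regular $b>0$ is allowed. Let $B$ be a point where $|f(x)|e^{bx}$ attains its maximum. For large $b$ we have $B>x_0$. Choose $k$ so that $B\in I_k$.

Let $P$ be the tight sum with nodes $\gamma_0,\dots,\gamma_{k+r}$, with the zeros of $Q_j$, and with first coefficient $1$. Define $P^h$ in the same way, with the same zeros, but with nodes $\gamma_0+h,\dots,\gamma_{k+r}+h$. We claim that
\begin{gather*}
|f(B)|\le|c_0P(B)|\le|c_0P^h(B+h)|,\qquad
\Big|\frac{Q_j(x_0)}{Q_j(B+h)}\Big|\le\Big|\frac{P^h(x_0)}{P^h(B+h)}\Big|,\\
|P^h(x_0)|\le\|g\|_\infty,\qquad|Q_j(B+h)|\le|g_b(B+h-\gamma_j)|.
\end{gather*}
The first inequality is \eqref{wide2}. For the second, note that $P(\cdot-h)$ has the nodes of $P^h$, the real zeros $\lambda_i+h<B+h$, and still $r$ zeros at $+\infty$, since $\E_b$ is translation invariant. Move each $\lambda_i+h$ to $\lambda_i$, and apply Lemma~\ref{two}(ii) with $u=B+h$ and $v$ the first node. The third inequality is Corollary~\ref{ineq}(a), because $\gamma_i+h\le\gamma_{i+1}$. The last two are Corollary~\ref{ineq}(c) and (d). Together they give
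$$
|Q_j(x_0)|\le C\,\frac{|g_b(B+h-\gamma_j)|}{|f(B)|},
$$
with $C$ independent of $b$ and $j$. By Lemma~\ref{coef} and the choice of $B$,
$$
|d_j|\le e^{C(1+U(b))}|E(b)|\,|f(B)|\,e^{b(B-\gamma_j)} .
$$
Multiplying these bounds and using \eqref{gsum}, we get
$$
\Sigma(k,b)\le e^{C(1+U(b))}e^{-bh}\sum_j\tilde g_b(B+h-\gamma_j)\le C(1+b)\,e^{CU(b)-bh}.
$$
This tends to zero along the sequence in \eqref{U}.

\medskip
{\bf Step 3: $f(x)e^{b_1x}$ is unbounded for some $b_1>0$.}
Here we take $b=0$. By \eqref{peak}, $+\infty\notin\Lambda$, so every $k\ge0$ is allowed.

Given $T$, let $B$ maximize $|f(x)|e^{-b_1(T-x)_+}$. By our assumption, $B\to+\infty$ as $T\to+\infty$. Moreover, $|f(x)|\le|f(B)|e^{b_1(B-x)_+}$ for all $x$. Lemma~\ref{coef} with $\eta=2b_1$ and $b=0$ yields
\begin{equation}\label{loc}
|c_j|+|d_j|\le C|f(B)|\,e^{b_1(B-\gamma_j)_+},\qquad j\in\Z,
\end{equation}
with $C$ independent of $T$. Choose $k$ so that $B\in I_{k+1}$; then $k\to\infty$ as $T\to\infty$.

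Fix a regular $b_2>b_1$, and let $i=k+1+r(b_2)$. By \eqref{peak} and \eqref{loc},
$$
1\le C\exp\big(b_1(B-\gamma_i)_+-b_2(B-\gamma_i)\big).
$$
Hence $B-\gamma_i\le C$. As the gaps of $\Gamma$ are bounded, $B-\gamma_{k+1}\le C$. So \eqref{loc} gives
\begin{equation}\label{loc2}
|d_j|\le C|f(B)|,\qquad j>k .
\end{equation}

Let $P_k$ be the tight sum with nodes $\gamma_0,\dots,\gamma_k$, zeros $\lambda_0,\dots,\lambda_{k-1}$ and first coefficient $1$. By Lemma~\ref{two}(i) and Corollary~\ref{ineq}(b), the numbers $P_k(x_0)$ are positive and decrease. Therefore
$$
\varepsilon_k:=P_k(x_0)-P_{k+1}(x_0)\to0 .
$$
The difference $P_k-P_{k+1}$ has nodes $\gamma_1,\dots,\gamma_{k+1}$ and vanishes at $\lambda_0,\dots,\lambda_{k-1}$, so it is a non-zero multiple of $Q_{k+1}$. Since $B>\lambda_k$, the values $P_k(B)$ and $P_{k+1}(B)$ have opposite signs. By \eqref{wide2},
$$
|P_k(B)-P_{k+1}(B)|\ge|P_{k+1}(B)|\ge|f(B)/c_0| .
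$$
Now Corollary~\ref{ineq}(a) gives, for $j>k$,
$$
\Big|\frac{Q_j(x_0)}{Q_j(B)}\Big|\le\Big|\frac{Q_{k+1}(x_0)}{Q_{k+1}(B)}\Big|\le\frac{|c_0|\,\varepsilon_k}{|f(B)|}.
$$
Also $|Q_j(B)|\le g(B-\gamma_j)$, by Corollary~\ref{ineq}(c). With \eqref{loc2} and \eqref{gsum} we conclude that $\Sigma(k,0)\le C\varepsilon_k$, which tends to zero as $T\to\infty$.
\end{proof}

\begin{lemma}\label{LP}
Every $f\in\mathcal L$ is a multiple of a canonical product.
\end{lemma}

\begin{proof}
Let $f_n\to f$ be as in Theorem~\ref{th:ext}(ii), and let $(\lambda_j^{(n)})$ be the zero sequence of $f_n$. Passing to a subsequence, we may assume $\lambda^{(n)}_j\to\lambda_j\in[-\infty,\infty]$ for every $j$.

Suppose $x>\sup_j\lambda_j$. Then $\lambda^{(n)}_{j-1}<x\le\lambda^{(n)}_j$ for some $j=j(n)\to+\infty$, and Corollary~\ref{ineq}(c) gives $|f_n(x)|\le Cg(x-\gamma_{j(n)})\to0$. So $f$ vanishes on a half-line, contrary to Lemma~\ref{decay}(ii). Hence $\Lambda=(\lambda_j)$ is a zero sequence. Clearly $f$ vanishes at its finite terms.

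Normalize the sections of $\Lambda$ at a point $x_0\in I_l$ with $f(x_0)\ne0$. Fix $N$, and replace the real zeros $\lambda_j$ of $\Pi_N$ by $\lambda_j^{(n)}$. The resulting tight sums converge to $\Pi_N$ as $n\to\infty$. At any $x\in(-N,N)\setminus\Lambda$ their zero sequences are wider than that of $f_n$, for large $n$. Corollary~\ref{ineq}(b) gives in the limit
$$
|f(x)\,c_j(\Pi_N)|\le|\Pi_N(x)\,c_j(f)|,\qquad j\in\Z,\ |x|<N .
$$
Taking $x=x_0$, we see that $\Lambda$ is admissible. Taking $j=l$ and $N\to\infty$, we get $|f|\le C|\Pi_\Lambda|$. It remains to apply Proposition~\ref{main}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:ext}}\label{s33}

{\bf Necessity.} Let $f$ be extreme. By Lemma~\ref{crit}(i), the function $S$ of Lemma~\ref{snake} is a non-zero multiple of $f$. This proves (i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) is Lemma~\ref{LP}.

{\bf Sufficiency.} The implication (iii)$\Rightarrow$(i) follows from Proposition~\ref{main} and Lemma~\ref{crit}(i).

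{\bf Uniqueness.} The zeros of $\Pi_\Lambda$ are given by Lemma~\ref{prod}(ii). They determine $\Lambda$ up to a shift $\Lambda^s:=(\lambda_{j-s})_{j\in\Z}$, $s\in\Z$. Let $\Pi^s_N$ be the sections of $\Lambda^s$, all normalized at the same $x_0$. For fixed $N$ they have the same zeros, and their nodes move to the right as $s$ grows. By Corollary~\ref{ineq}(a), if $s\ge1$, then $|\Pi_N^1|\le|\Pi_N^0|$ to the left of $x_0$ and $|\Pi_N^1|\le|\Pi^s_N|$ to the right. Thus
\begin{equation}\label{conv}
|\Pi_N^1|\le\max\big(|\Pi_N^0|,|\Pi_N^s|\big)\quad\text{on }\R .
\end{equation}
In particular, if $\Lambda$ and $\Lambda^s$ are admissible, then so is $\Lambda^1$.

Suppose $\Pi_{\Lambda^s}=\Pi_\Lambda$ for some $s\ge1$. Then $|\Pi_{\Lambda^1}|\le|\Pi_\Lambda|$ by \eqref{conv}, and $\Pi_{\Lambda^1}=\Pi_\Lambda$ by Proposition~\ref{main}. This is impossible: by Lemma~\ref{prod}(i), $c_j(\Pi_{\Lambda^1})c_j(\Pi_\Lambda)\le0$ for all $j$. \qed

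\section{Exposed points and zero sets: Proofs of Theorem~\ref{th:exp} and Corollary~\ref{cor:zero}}

\subsection{Auxiliary lemma}

\begin{lemma}\label{delete}
Let $M=(\mu_j)$ be admissible and $x\in(\mu_{l-1},\mu_l)$. Let $X$ be a part of the multiset of its finite terms. Let $\Lambda$ be the zero sequence whose finite terms form $X$, numbered so that $x\in I_l$. Then $\Lambda$ is admissible.
\end{lemma}

\begin{proof}
The sequence $\Lambda$ is wider than $M$ at $x$, so Lemma~\ref{prod}(iii) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{th:exp}}

Let $f=\Pi_\Lambda$. We use Lemma~\ref{crit}(ii), and normalize all products at the same point.

{\bf Necessity.} Suppose two finite terms of $\Lambda$ coincide. Delete them. Lemma~\ref{delete} gives a canonical product $q$ with the remaining zeros. Then $q/f$ is non-negative and non-constant, so $f$ is not exposed.

Suppose $\Lambda^{1}$ or $\Lambda^{-1}$ is admissible. Its canonical product $q$ has the same zeros as $f$, so $q/f>0$. This quotient is not constant, by the uniqueness in Theorem~\ref{th:ext}. Again $f$ is not exposed.

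{\bf Sufficiency.} Assume that the zeros of $f$ are simple and that $q=\tau f\in V$, where $\tau\ge0$ is non-constant. Since $f$ changes sign at its zeros, $q$ vanishes there. Take a real $x_1\notin\Lambda$. The function
$$
q_1=q-\frac{q(x_1)}{f(x_1)}f
$$
is non-zero and vanishes at $x_1$ and at all zeros of $f$. By Lemmas~\ref{snake} and \ref{LP}, $|\Pi_M|\le C|q_1|$ for some admissible $M$. So the terms of $M$ include $x_1$ and all finite terms of $\Lambda$.

Apply Lemma~\ref{delete} to $M$ and the zero set of $f$ twice, with $x$ just to the left and just to the right of $x_1$. The two points lie in the same interval of $\Lambda$, but in different intervals of $M$. We obtain two different admissible shifts of $\Lambda$. Hence $\Lambda^s$ is admissible for some $s\ne0$. By \eqref{conv} or its mirror image, $\Lambda^1$ or $\Lambda^{-1}$ is admissible. \qed

\subsection{Proof of Corollary~\ref{cor:zero}}

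(i) Let a non-zero $f\in V$ vanish on $X$. Taking the real or imaginary part, we may assume that $f$ is real. By Lemmas~\ref{snake} and \ref{LP}, $|\Pi_M|\le C|f|$ for some admissible $M$, and then $M$ contains $X$. Now apply Lemma~\ref{delete}. The converse and the last claim follow from Theorem~\ref{th:ext}.

(ii) Choose $\varepsilon>0$ with $g(x)\le Ce^{-2\varepsilon|x|}$. Let $F_N$ be a multiple of $\Pi_N$ such that $|F_N(x)|\le e^{-\varepsilon|x|}$, with equality at some point $B_N$. By Lemma~\ref{coef}, $|c_j(F_N)|\le Ce^{-\varepsilon|\gamma_j|}$.

Let $(\mu_j)$ be the zero sequence of $F_N$, and let $\mu_{j-1}<B_N<\mu_j$. Corollary~\ref{ineq}(c) gives
$$
e^{-\varepsilon|B_N|}\le Ce^{-\varepsilon|\gamma_j|}e^{-2\varepsilon|B_N-\gamma_j|}\le Ce^{-\varepsilon|B_N|}e^{-\varepsilon|B_N-\gamma_j|}.
$$
So $|B_N-\gamma_j|\le L_0$, where $L_0$ depends only on $g$ and $\Gamma$. Take $L>L_0+h'$. The sequence $(\mu_j)$ is wider than $\Lambda$ at $x_0$. If $j$ is large, then $B_N>\lambda_{j-1}>\gamma_j+L_0$. If $-j$ is large, then $B_N<\lambda_j<\gamma_j-L_0$. Both are impossible, so $j$ and $B_N$ stay bounded.

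Hence a subsequence of $F_N$ converges in $V$ to a non-zero function, and $\Lambda$ is admissible by Lemma~\ref{prod}(ii). If $\lambda_j-\gamma_j\to\pm\infty$, the same applies to $\Lambda^1$, and Theorem~\ref{th:exp} shows that the product is not exposed. \qed

\section{Non-real functions: Proof of Theorem~\ref{th:complex}}

After a translation, $E(s)=e^{-\alpha s^2}p(s)$, where $\alpha>0$ and $p(s)=\prod_{\nu=1}^n(1-s/a_\nu)$. Let $f\in V$ not be a multiple of a real function. Since $f$ is entire, $f\ne0$ a.e. Suppose $q=\tau f\in V$ with $\tau$ real. By Lemma~\ref{crit}(ii), it suffices to show that $\tau$ is constant.

Write $c_j=c_j(f)$, $d_j=c_j(q)$, $b_{jk}=d_j\bar c_k-\bar d_jc_k$, and
$$
\mathcal B(\xi,t)=\sum_{j,k}b_{jk}\,e^{i\xi(\gamma_j+\gamma_k)+it(\gamma_j-\gamma_k)},\qquad
A_l(\xi)=\int_\R t^le^{-2\alpha t^2}\mathcal B(\xi,t)\,dt .
$$
The series converges absolutely, so each $A_l$ is almost periodic. Integrating the identity $q\bar f-\bar qf=0$ against $e^{2i\xi x}$, we obtain
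$$
\int_\R e^{-2\alpha t^2}\varphi_\xi(t)\,\mathcal B(\xi,t)\,dt=0,\qquad\xi\in\R,
$$
where
$$
\varphi_\xi(t)=\frac{p(i\xi)^2}{p(i\xi+it)\,p(i\xi-it)}=\prod_{\nu=1}^n\Big(1-\frac{t^2}{(\xi+ia_\nu)^2}\Big)^{-1}.
$$
As $\xi\to+\infty$, we have $\varphi_\xi(t)=1+nt^2\xi^{-2}+O((t^2+t^4)\xi^{-3})$ for $|t|\le\sqrt\xi$, and $|\varphi_\xi(t)|\le|p(i\xi)|^2$ for all $t$. Therefore
$$
A_0(\xi)+n\xi^{-2}A_2(\xi)=O(\xi^{-3}).
$$
An almost periodic function that tends to zero at $+\infty$ vanishes identically. Hence $A_0\equiv0$, and if $n\ge1$, also $A_2\equiv0$.

{\bf Case} (i): $n\ge1$. Let $G$ be the Gaussian corresponding to $e^{-\alpha s^2}$ in \eqref{E}. Put $F=\sum c_jG(\cdot-\gamma_j)$ and $Q=\sum d_jG(\cdot-\gamma_j)$. The integrals of $Q\bar F-\bar QF$ and $Q'\bar F'-\bar Q'F'$ against $e^{2i\xi x}$ are constant multiples of $e^{-2\alpha\xi^2}A_0(\xi)$ and $e^{-2\alpha\xi^2}(A_2(\xi)-\xi^2A_0(\xi))$. So both functions vanish on $\R$.

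On an interval where $F\ne0$ we thus have $Q=\sigma F$ with $\sigma$ real-analytic and real, and
$$
0=\im(Q'\bar F')=\sigma'\,\im(F\bar F').
$$
If $\im(F\bar F')\equiv0$, then $F$ has constant argument on this interval. By analyticity, $F$ is then a multiple of a real function, and so is $f$, which is excluded. Hence $\sigma$ is constant, and $q=\sigma f$.

{\bf Case} (ii): the sums $\gamma_j+\gamma_k$, $j\le k$, are distinct. The function $A_0$ is a constant multiple of
$$
\sum_{j,k}b_{jk}\,e^{-(\gamma_j-\gamma_k)^2/(8\alpha)}e^{i\xi(\gamma_j+\gamma_k)} .
$$
So $A_0\equiv0$ means that
\begin{equation}\label{sidon}
\im(d_j\bar c_k+d_k\bar c_j)=0\quad\text{for all }j,k.
\end{equation}
Choose $j,k$ with $\im(c_j\bar c_k)\ne0$. The diagonal cases of \eqref{sidon} give $d_j=t_jc_j$ and $d_k=t_kc_k$ with real $t_j,t_k$, and then \eqref{sidon} gives $t_j=t_k$. Subtracting $t_jf$ from $q$, we may assume $d_j=d_k=0$. Now \eqref{sidon} shows that $\im(d_i\bar c_j)=\im(d_i\bar c_k)=0$ for every $i$. Thus all $d_i$ vanish, and $\tau$ is constant. \qed

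\end{document}
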